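\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ff{{\mathcal F}}
\def\ee{{\mathcal E}}
\def\gen{{\mathcal G}}
\def\ed{{\mathfrak e}}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Phase retrieval from finitely many FrFT's]{How many fractional Fourier intensities determine a compactly supported function?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
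We find the least number of fractional Fourier intensities $|\ff_\alpha u|$ that determine every compactly supported $u\in L^2(\R)$ up to a constant phase factor. This number is three. It drops to two when a bound on the support is given, and any four angles in $(0,\pi)$ are sufficient. To show that these numbers are optimal, we construct linearly independent compactly supported functions, of any prescribed finite smoothness, that have the same modulus and the same intensities at three angles whose cotangents are in arithmetic progression. Without a support condition, we prove uniqueness for every set of angles whose closure has positive measure.
\end{abstract}

\maketitle

\section{Introduction}

An optical detector or a quantum measurement returns the modulus of a complex signal and discards its phase. Recovering the signal from such data is called \emph{phase retrieval}; see \cite{GKR} for a survey. Here the data are moduli of fractional Fourier transforms (FrFT). For $\alpha\in(0,\pi)$ these are given by
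$$
\ff_\alpha u(\xi)=\sqrt{1-i\cot\alpha}\;e^{i\pi\xi^2\cot\alpha}\int_\R u(t)e^{i\pi t^2\cot\alpha}e^{-2i\pi t\xi/\sin\alpha}\,dt,
$$
and $\ff_0u=u$. The opposite sign convention for $\cot\alpha$ changes none of our statements.

\begin{problem}\label{pb}
Let $\tau$ be a set of angles and let $u,v\in L^2(\R)$ be compactly supported, with $|\ff_\alpha v|=|\ff_\alpha u|$ for all $\alpha\in\tau$. Must $v=cu$ with $|c|=1$? How small can $\tau$ be?
\end{problem}

Jaming \cite[Theorem 5.1]{Ja} obtained uniqueness when $\tau$ accumulates at a non-zero angle. For supports in $[-a,a]$, he obtained it when $\tau$ consists of all the angles with $\cot\alpha\in a^{-2}\Z$. He also showed that the set of all angles determines every function in $L^2(\R)$. All these sets are infinite, and his results with finitely many angles concern special families, such as Hermite functions or pulse trains.

Later work has mainly dealt with the whole of $L^2(\R)$. There, three angles never suffice \cite{CHST}, nor do finitely many angles with rational cotangents \cite{AJ}. Fang and Hou \cite{FH} recently proved that no finite set suffices, while Pineau, Ramos and Taylor \cite{PRT} proved that an interval does. Finitely many measurements are enough if one may use other operators than the FrFT \cite{JR,LOPT}. To our knowledge, no finite set of angles was known to give uniqueness in Problem \ref{pb}, even for a fixed support.

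We prove the following (Theorems \ref{th:main} and \ref{th:counter}).
\begin{enumerate}
\item For supports in $[-a,a]$, two angles with $0<|\cot\alpha-\cot\beta|\leq a^{-2}$ suffice. In particular, any two consecutive terms of Jaming's sequence do. This bound is optimal up to an absolute constant.
\item For arbitrary compact supports, three angles suffice when the differences of their cotangents are incommensurable. Two angles never suffice.
\item Any four angles in $(0,\pi)$ suffice. Some triples do not, even if $|u|$ is added to the data.
\end{enumerate}
One angle is never enough, because of zero-flipping \cite{Ja}, so all three numbers are optimal. We also characterise the sets of uniqueness for measures on $[-a,a]$ (Corollary \ref{cor:meas}). Finally, for the FrFT, we replace the interval of \cite{PRT} by any set whose closure has positive measure (Theorem \ref{th:L2}).

Section \ref{sec:phys} recalls the optical model and Section \ref{sec:prel} gathers facts on Laplace transforms. Uniqueness is proved in Section \ref{sec:uniq} and the counterexamples are built in Section \ref{sec:counter}. Section \ref{sec:L2} removes the support condition.

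\section{The physical model behind the problem}\label{sec:phys}

In the Fresnel approximation, a field $u$ that has crossed a slit produces on a screen the intensity $|\ff_\alpha u|^2$, up to scaling. Here $|\cot\alpha|$ is inversely proportional to the distance from the slit to the screen. Problem \ref{pb} thus asks how many screens are needed.

The same equations describe defocused images in electron microscopy, where the use of two images goes back to Misell \cite{Mis}. Uniqueness was studied by Hoenders \cite{Hoe} and by Huiser and Ferwerda \cite{HF}, through Volterra equations that start at the edge of the aperture and under regularity assumptions such as analyticity. We also start from the edges, but assume nothing on the behaviour of $u$ there. A different setting, in which a known reference wave is added to $u$, is treated in \cite{Mar}.

\section{Preliminaries}\label{sec:prel}

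\subsection{The FrFT of a compactly supported measure}
Let $\ee$ be the algebra of Laplace transforms $F(z)=\int e^{-zt}\,d\mu(t)$ of compactly supported complex measures. It is stable under differentiation and under $F\mapsto\tilde F$, where $\tilde F(z)=\overline{F(-\bar z)}$. We write $\ed(F)=\min\supp\mu$ and $\ed(0)=+\infty$, so that $\ed(\tilde F)=-\max\supp\mu$. Titchmarsh's convolution theorem states that $\ed(FG)=\ed(F)+\ed(G)$.

For $s\in\R$ and $X$ entire, put
$$
T_sX(z)=\frac1{\sqrt{2\pi}}\int_\R X\bigl(z+\sqrt{2is}\,x\bigr)e^{-x^2/2}\,dx .
$$
This operator commutes with translations. It passes to pointwise limits in any family bounded by $C\exp(C|z|+\eps|z|^2)$ with $\eps$ small. Moreover
\begin{equation}\label{eq:gal}
T_s[e^{-tz}X](z)=e^{ist^2-tz}\,(T_sX)(z-2ist).
\end{equation}
In particular $T_sF$ is the transform of $e^{ist^2}\mu$. If $U,V$ are the Laplace transforms of $u,v$, the identity $|\ff_\alpha u|=|\ff_\alpha v|$ is therefore equivalent to
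\begin{equation}\label{eq:main}
T_sU\cdot T_{-s}\tilde U=T_sV\cdot T_{-s}\tilde V\quad\mbox{on }\C,\qquad s=\pi\cot\alpha .
\end{equation}

\subsection{Wronskians}
The next lemma is in the spirit of the operational calculus \cite{Mik}.

\begin{lemma}\label{lem:wr}
Let $U,V\in\ee$ with $\ed(U)=0\leq\ed(V)$. If $\kappa=\ed(UV'-U'V)>0$, then $\ed(V-cU)=\kappa$ for some $c\in\C$.
\end{lemma}

\begin{proof}
Write $A\equiv B$ when $\ed(A-B)\geq\kappa$. We claim that $UV^{(k)}\equiv U^{(k)}V$ for all $k$. This holds for $k\le1$. If it holds for $k$, then $U(U'V^{(k)}-U^{(k)}V')\equiv0$, and Titchmarsh's theorem lets us cancel $U$. Differentiating the relation for $k$ then gives the one for $k+1$.

Let $u,v$ be the underlying measures. By the claim, $u\otimes v-v\otimes u$ annihilates $t_1^k\psi(t_1+t_2)$ for every continuous $\psi$ supported in $(-\infty,\kappa)$. Hence it vanishes on $\{t_1+t_2<\kappa\}$. Integrate in $t_1$ against a function $\ffi$ supported in $(-\eps,\eps)$ with $\int\ffi\,du=1$. We get $v=cu$ on $(-\infty,\kappa-\eps)$, and $c$ does not depend on $\eps$ since $0\in\supp u$. Thus $\ed(V-cU)\geq\kappa$. The reverse inequality holds because replacing $V$ by $V-cU$ does not change the Wronskian.
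\end{proof}

\subsection{Regular points of Laplace transforms}
As in Wiman--Valiron theory \cite{Ha}, we look for points near which a function behaves like an exponential.

\begin{lemma}\label{lem:good}
Given finitely many $F\in\ee$ with $\ed(F)=0$, there are, for large $r$, points $z_r$ with $|z_r-r|\leq r/100$ and numbers $\eta=\eta_r\to0$ such that each $F$ satisfies
\begin{enumerate}
\item[(i)] $|F(z_r)|\geq e^{-\eta r}$ and $|(F'/F)'(z_r)|\leq\eta/r$;
\item[(ii)] $|F(z_r+\zeta)/F(z_r)|$ is at most $e^{\eta|\zeta|}$ for $|\zeta|\leq r/2$, and at most $e^{C|\zeta|}$ for all $\zeta$.
\end{enumerate}
In particular $F(z_r+\zeta)/F(z_r)\to1$ locally uniformly.
\end{lemma}

\begin{proof}
In the right half-plane, $F$ is bounded and its canonical factorisation has no exponential factor. It is then classical that $r^{-1}\log|F(r\,\cdot)|\to0$ in $L^1_{loc}$ of that half-plane \cite[\S16.1]{Ho}. So $F$ has $N=o(r)$ zeroes $\zeta_k$ in the disc $D(r,0.8r)$. Write there $F=e^{\psi}\prod\frac{z-\zeta_k}{r}$. The mean of $|\Re\psi|$ is $o(r)$, hence $\psi'=o(1)$ and $\psi''=o(1/r)$ on $D(r,0.6r)$.

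Take $K$ large. Outside an arbitrarily small fraction of $D(r,r/100)$ we have
$$
\sum|z-\zeta_k|^{-1}\leq KN/r,\qquad\Bigl|\sum(z-\zeta_k)^{-2}\Bigr|\leq KN/r^2 .
$$
The first bound is Chebyshev's inequality. The second is the weak type $(1,1)$ of the Beurling transform on finite measures \cite[Ch.~II]{St}. Choose $z_r$ satisfying both, for all the functions $F$.

This gives the second half of (i) and, since $|1+w|\leq e^{|w|}$, the first half of (ii). The latter, with the $L^1_{loc}$ convergence, gives the lower bound in (i). That bound and the exponential type of $F$ give the rest of (ii). The last assertion follows from the theorems of Montel and Liouville.
\end{proof}

\begin{lemma}\label{lem:path}
Let $X$ be entire, with $X(0)=1$ and $|X(\zeta)|\leq e^{C|\zeta|}$. For each $R\geq1$, one has $|X|\geq e^{-C'R}$ on some circle $|\zeta|=R'\in[R,2R]$ and on one of its radii. The constant $C'$ depends only on $C$.
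\end{lemma}

\begin{proof}
By Jensen's formula, $X$ has $O(R)$ zeroes $\zeta_k$ in $|\zeta|\leq4R$. Let $\Pi=\prod(1-\zeta/\zeta_k)$. Then $|\Pi|\geq1$ on $|\zeta|=8R$, so the maximum principle and Harnack's inequality give $|X/\Pi|\geq e^{-O(R)}$ for $|\zeta|\leq2R$. Each factor of $\Pi$ has modulus at least $|\sin(\arg\zeta-\arg\zeta_k)|$, and at least $\bigl||\zeta|-|\zeta_k|\bigr|/4R$. The logarithms of these quantities have bounded means over $\arg\zeta$ and over $|\zeta|\in[R,2R]$ respectively. This provides the radius and the circle.
\end{proof}

\section{Reconstruction from two, three or four FrFT intensities}\label{sec:uniq}

\begin{theorem}\label{th:main}
Let $\tau\subset(0,\pi)$ and let $u,v\in L^2(\R)$ be compactly supported, with $|\ff_\alpha v|=|\ff_\alpha u|$ for all $\alpha\in\tau$. Then $v=cu$ with $|c|=1$ in each of the following cases.
\begin{enumerate}
\item The supports lie in $[-a,a]$, and $\tau$ contains angles $\alpha\neq\beta$ with $|\cot\alpha-\cot\beta|\leq a^{-2}$.
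\item $\tau$ contains distinct angles with $\dfrac{\cot\alpha_1-\cot\alpha_2}{\cot\alpha_1-\cot\alpha_3}\notin\Q$.
\item $\tau$ has at least four elements.
\end{enumerate}
\end{theorem}

It is enough to prove that $u$ and $v$ are linearly dependent. Multiplying both by the same chirp, we may assume that \eqref{eq:main} holds for $s$ in a set $S$ that contains $0$ and is a translate of $\pi\cot\tau$.

\subsection{The resonance condition}

\begin{proposition}\label{prop:res}
Let $u,v$ be linearly independent compactly supported measures that satisfy \eqref{eq:main} for $s\in S$, where $S\supsetneq\{0\}$. Let $[t_-,t_+]$ be the convex hull of the union of their supports, and let $\ell=t_+-t_-$. Label them so that $\ed(U)=t_-$. Then $\ed(\tilde V)=-t_+$, and there are $c\in\C$ and $\kappa\in(0,\ell]$ such that
\begin{equation}\label{eq:res}
s\kappa(\ell-\kappa)\in\pi\Z\qquad(s\in S).
\end{equation}
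Moreover $f=u-\bar cv$ and $g=v-cu$ satisfy $\max\supp f=t_+-\kappa$ and $\min\supp g=t_-+\kappa$.
\end{proposition}

\begin{proof}
From $U\tilde U=V\tilde V$ we get $\ed(\tilde V)\leq\ed(\tilde U)$, so $\ed(\tilde V)=-t_+$. Put $W=UV'-U'V\neq0$ and $W_1=\tilde V\tilde U'-\tilde V'\tilde U$. Differentiating $V/U=\tilde U/\tilde V$ gives $W/U^2=W_1/\tilde V^2$. Hence there is $\kappa\geq0$ with $\ed(W)=2t_-+\kappa$ and $\ed(W_1)=-2t_++\kappa$.

Apply Lemma \ref{lem:good} to $U,\tilde V,W,W_1$, each multiplied by the exponential that brings $\ed$ to $0$. Define
$$
X(\zeta)=\frac{U(z_r+\zeta)}{U(z_r)},\qquad
Y(\zeta)=\frac{U(z_r)V(z_r+\zeta)-V(z_r)U(z_r+\zeta)}{W(z_r)} .
$$
Define $X_1,Y_1$ in the same way, with $\tilde V,\tilde U,W_1$ in place of $U,V,W$. We have $Y(0)=0$ and
$$
(Y/X)'(\zeta)=\frac{W(z_r+\zeta)}{W(z_r)X(\zeta)^2}.
$$
Integrate along the radii and circles of Lemma \ref{lem:path} and use the maximum principle. This gives $|Y(\zeta)|\leq Ce^{C|\zeta|}$ uniformly in $r$, and likewise for $Y_1$. As $r\to\infty$,
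$$
X\to e^{-t_-\zeta},\quad X_1\to e^{t_+\zeta},\quad Y/X\mbox{ and }Y_1/X_1\to\int_0^\zeta e^{-\kappa w}\,dw .
$$

Express the translates of $U,V,\tilde U,\tilde V$ in terms of $X,Y,X_1,Y_1$ and insert them in \eqref{eq:main}. Since $U\tilde U=V\tilde V$ and $UW_1/\tilde V=W\tilde V/U\neq0$ at $z_r$, what remains is
$$
T_sY\cdot T_{-s}X_1=T_sX\cdot T_{-s}Y_1 .
$$
Let $r\to\infty$ and evaluate at $\zeta=0$. If $\kappa=0$ we obtain $st_-=st_+$, which is false for $s\neq0$. So $\kappa>0$, and we obtain $e^{is(2t_-\kappa+\kappa^2)}=e^{is(2t_+\kappa-\kappa^2)}$. This is \eqref{eq:res}.

After a translation, Lemma \ref{lem:wr} gives $c$ with $\ed(V-cU)=t_-+\kappa$, so $\kappa\leq\ell$. If $F,G$ are the transforms of $f,g$, then \eqref{eq:main} becomes
\begin{equation}\label{eq:four}
T_sU\cdot T_{-s}\tilde F=T_sG\cdot T_{-s}\tilde V\qquad(s\in S).
\end{equation}
Titchmarsh's theorem now gives $\ed(\tilde F)=-t_++\kappa$.
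\end{proof}

\begin{corollary}\label{cor:meas}
Let $a>0$ and $\emptyset\neq\tau\subset(0,\pi)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Among measures on $[-a,a]$, each one whose support has at least three points is determined up to a phase factor by $|\ff_\alpha u|$, $\alpha\in\tau$.
\item[(ii)] $\cot\tau$ is not contained in an arithmetic progression of difference at least $a^{-2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\kappa=\ell$, then $f$ and $g$ are Dirac masses at $t_-$ and $t_+$, and they span the same space as $u,v$. Otherwise $0<\kappa(\ell-\kappa)\leq a^2$, and \eqref{eq:res} shows that (ii) fails. So (ii) implies (i).

Conversely, let $\cot\tau\subset c_0+b^{-2}\Z$ with $0<b\leq a$. On $\{-b,0,b\}$, the chirp $e^{i\pi kt^2/b^2}$ equals the modulation $e^{i\pi kt/b}$. Hence $\delta_{-b}+2\delta_0+3\delta_b$ and its reflection, both multiplied by $e^{-i\pi c_0t^2}$, have the same intensities.
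\end{proof}

\subsection{Two and three angles}
Suppose that $u,v\in L^2(\R)$ are independent. We first show that
\begin{equation}\label{eq:half}
0<\kappa<\ell/2 .
\end{equation}
Otherwise $f$ and $g$ are non-zero and supported on opposite sides of $(t_-+t_+)/2$. We have
$$
|\ff_\alpha f|^2-|\ff_\alpha g|^2=(1-|c|^2)(|\ff_\alpha u|^2-|\ff_\alpha v|^2)=0 .
$$
So for $s\in S$ the autocorrelation
$$
A_s(x)=\int f(t+x/2)\overline{f(t-x/2)}e^{2isxt}\,dt
$$
is the same for $f$ and for $g$. Now $A_0(0)=\int|f|^2$, and $(A_s(x)-A_0(x))/x\to2is\int t|f|^2$ as $x\to0$. Thus $|f|^2$ and $|g|^2$ have the same barycentre, which is impossible.

By \eqref{eq:half}, $0<\kappa(\ell-\kappa)<\ell^2/4$. Then \eqref{eq:res} is incompatible with the assumption of case (1), and with that of case (2). This proves both cases.

\subsection{Four angles}
Suppose now that $S$ has four elements and that $u,v$ are independent. By \eqref{eq:half}, the points
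$$
t_1=t_-,\quad t_2=t_+-\kappa,\quad t_3=t_-+\kappa,\quad t_4=t_+
$$
are distinct. Let $F_1,\dots,F_4$ be $U,\tilde F,G,\tilde V$, multiplied by exponentials so that $\ed(F_j)=0$. Put $s_1=s_3=s$ and $s_2=s_4=-s$. By \eqref{eq:gal} and \eqref{eq:res}, equation \eqref{eq:four} reads
\begin{equation}\label{eq:prod}
\prod_{j=1,2}(T_{s_j}F_j)(z-2ist_j)=\prod_{j=3,4}(T_{s_j}F_j)(z-2ist_j)\qquad(s\in S).
\end{equation}

Let $\phi_j=F_j'/F_j$. The functions $\Psi_j=F_j^2\phi_j'$ and $\Phi_j=F_j^3\phi_j''$ belong to $\ee$, and we check that $\ed(\Psi_j)=\ed(\Phi_j)=0$. First, $\Psi_j$ is the Wronskian of $F_j$ and $F_j'$. If $\ed(\Psi_j)>0$, Lemma \ref{lem:wr} would show that the function underlying $F_j$ is a point mass near $0$, which is absurd. Next, $F_j\Phi_j$ is the Wronskian of $F_j^2$ and $\Psi_j$. If $\ed(\Phi_j)>0$, we would have $\ed(\Psi_j-c'F_j^2)>0$ for some $c'$. Lemma \ref{lem:good}(i) then gives $c'=\lim\phi_j'(z_r)=0$, a contradiction.

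Apply Lemma \ref{lem:good} to all the $F_j,\Psi_j,\Phi_j$, and let $\sigma_r=\max_j|\phi_j'(z_r)|$. Then $0<r\sigma_r\leq\eta_r\to0$.

\medskip

\noindent{\bf Fact.} {\sl For large $r$ and all $j$, we have $|\phi_j''|<\sigma_r/4r$ on the closed disc of centre $z_r$ and radius $r/4$.}

\medskip

This disc contains $z_{1.1r}$, so the Fact gives $\sigma_{1.1r}\geq\frac{15}{16}\sigma_r$. Then $r\sigma_r$ increases along a geometric sequence, which is a contradiction. It only remains to prove the Fact.

\begin{proof}[Proof of the Fact]
Suppose that it fails along a sequence $r\to\infty$. Let $t\in[0,r/4]$ be the least radius for which
$$
m=\max_j\max_{|\zeta|\leq t}|\phi_j''(z_r+\zeta)|\geq\sigma_r/4r .
$$
The maximum is attained at some $w=z_r+\zeta_0$ with $|\zeta_0|=t$, and $m=\sigma_r/4r$ if $t>0$. On this disc the $F_j$ have no zeroes, $|\phi_j'|\leq2\sigma_r$ and $|\phi_j|\leq2\eta$. Put
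$$
X_j(\zeta)=\frac{F_j(w+\zeta)}{F_j(w)},\qquad N_j(\zeta)=\frac{\Phi_j(w+\zeta)}{mF_j(w)^3}.
$$

\emph{Step 1. These functions are bounded by $e^{C\eta|\zeta|}$ for $|\zeta|\leq r/4$, and by $e^{C|\zeta|}$ everywhere.}
For $t=0$ this is Lemma \ref{lem:good}. For $t>0$, let $q(\zeta)=\log|F_j(z_r+\zeta)/F_j(z_r)|$. On $|\zeta|\leq t$ its gradient is $O(\eta)$ and its Hessian is $O(\eta/t)$. On the circle $|\zeta|=t$, the function $|\zeta-\zeta_0|^2$ coincides with an affine function. By Taylor's formula there is therefore an affine function $A$ with gradient $O(\eta)$, such that $A(\zeta_0)=q(\zeta_0)$ and $q\leq A$ on that circle.

The subharmonic functions
$$
q-A\qquad\mbox{and}\qquad\log\frac{|\Phi_j(z_r+\zeta)|}{m|F_j(z_r)|^3}-3A
$$
are non-positive for $|\zeta|\leq t$. By Lemma \ref{lem:good}(ii), they are at most $C\eta|\zeta|$ for $t\leq|\zeta|\leq r/2$, and at most $C|\zeta|$ beyond. The maximum principle in $t\leq|\zeta|\leq2t$ improves the first bound to $C\eta(|\zeta|-t)$. Since $|\zeta|-t\leq|\zeta-\zeta_0|$, Step 1 follows.

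\emph{Step 2. Expansion.}
By Step 1, along a subsequence $X_j\to1$ and $N_j\to c_j$, where the $c_j$ are constants with $\max|c_j|=1$. In particular $m\to0$. Let
$$
G_j(\zeta)=\exp\bigl(\phi_j(w)\zeta+\phi_j'(w)\zeta^2/2\bigr),\qquad E_j=(X_j-G_j)/m .
$$
Along any path that avoids the zeroes of $X_j$,
$$
X_j=G_je^{mI_j},\qquad I_j(\zeta)=\frac12\int_0^\zeta(\zeta-\omega)^2\frac{N_j(\omega)}{X_j(\omega)^3}\,d\omega .
$$
Hence $E_j\to c_j\zeta^3/6$. On the circles of Lemma \ref{lem:path} we have $|I_j|\leq e^{CR}$. There $|E_j|\leq2e^{CR}|G_j|$ if $me^{CR}\leq1$, and $|E_j|\leq e^{CR}(|X_j|+|G_j|)$ otherwise. So $|E_j(\zeta)|\leq C\exp(C|\zeta|+o(1)|\zeta|^2)$, and we may pass to the limit in $T_sE_j$.

For $G=e^{p\zeta+\sigma\zeta^2/2}$ with $p,\sigma$ small, a Gaussian integral gives
$$
\log T_sG=p\zeta+\frac{\sigma\zeta^2}2-\frac12\log(1-2is\sigma)+\frac{is(p+\sigma\zeta)^2}{1-2is\sigma}.
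$$
Up to $O(\sigma^2)$, this is a polynomial of total degree at most $2$ in $(s,\zeta)$. Also $\sigma_r^2\leq4\eta m=o(m)$ and $T_s\zeta^3=\zeta^3+6is\zeta$. For bounded $s,\zeta$ we thus have
$$
\log(T_{s_j}X_j)(\zeta-2ist_j)=\Pi_j(s,\zeta)+\frac{mc_j}6(\zeta-2ist_j)^3+o(m),
$$
where $\Pi_j$ is a polynomial of total degree at most $2$ that depends on $r$.

\emph{Step 3. Conclusion.}
Let $\eps_1=\eps_2=1$ and $\eps_3=\eps_4=-1$. Divide \eqref{eq:prod} at $z=w+\zeta$ by its value for $s=0$, $z=w$, and take logarithms. All the factors tend to $1$, so no multiple of $2i\pi$ appears. On the grid $S\times\{0,1,2,3\}$, the homogeneous cubic $\sum\eps_jc_j(\zeta-2ist_j)^3$ is therefore a limit of polynomials of degree at most $2$. This grid determines polynomials of degree at most $3$, so the cubic vanishes. Hence $\sum\eps_jc_jt_j^k=0$ for $k=0,\dots,3$. As the $t_j$ are distinct, all the $c_j$ vanish, a contradiction.
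\end{proof}

\section{Non-uniqueness for two and three FrFT intensities}\label{sec:counter}

\begin{theorem}\label{th:counter}
For each integer $m\geq0$ there is a constant $C_m$ with the following property. Let $a>0$ and let $\alpha_1,\alpha_2,\alpha_3\in(0,\pi)$ satisfy
$$
\cot\alpha_3-\cot\alpha_2=\cot\alpha_2-\cot\alpha_1\geq C_m/a^2 .
$$
Then there are linearly independent $u,v\in C^m(\R)$, supported in $[-a,a]$, such that $|u|=|v|$ and $|\ff_{\alpha_j}u|=|\ff_{\alpha_j}v|$ for $j=1,2,3$.
\end{theorem}

Any two distinct angles of $(0,\pi)$ are consecutive terms of such a progression when $a$ is large. So no pair of angles gives uniqueness in Problem \ref{pb}.

\subsection{Reduction to a linear equation}
In this section $\hat f(\xi)=\int f(t)e^{-i\xi t}\,dt$, $D=-i\,d/dt$ and $y=\Im\xi$. Let $h$ be a large even integer, and put
$$
s=\frac\pi{2h+1},\qquad\Lambda=\log h .
$$
Let $\nu\neq0$ be a distribution supported in $[-1,1]$, such that $P=\hat\nu$ is real, odd and $O(|\xi|)$ on $\R$. Define
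$$
Lf(t)=\int\nu(t-p)\,\frac{\sin s(t^2-p^2)}{t-p}\,f(p)\,dp .
$$
The kernel is purely imaginary, Hermitian, and invariant under $(t,p)\mapsto(-t,-p)$.

It is enough to find $h$, $P$ and a real even $f\in C_c^{m+4}(\R)$, $f\neq0$, with $Lf=0$. Indeed, let $M=\hat\mu$ be a real primitive of $P$. Then $\mu$ is real, even and supported in $[-1,1]$, and $\nu(r)=-ir\mu(r)$. The equation $Lf=0$ says that
$$
g=e^{\mp ist^2}\,\mu*(e^{\pm ist^2}f)
$$
does not depend on the sign. Thus $g\in C_c^m$ is real and even. It is not a multiple of $f$, because $M$ is not constant.

Put $u=f+ig$ and $v=f-ig$. Then $|u|=|v|$ and $|\hat u|=|\hat v|$. The Fourier transforms of $e^{\pm ist^2}u$ and $e^{\pm ist^2}v$ are those of $e^{\pm ist^2}f$ multiplied by $1+iM$ and $1-iM$, so they have the same modulus too. A dilation and a multiplication by a chirp then give the theorem.

For $P=\sin\xi$, the equation $Lf=0$ has a solution made of Dirac masses at the even integers of $[-h,h]$. We will move the zeroes of $P$ by $O(s)$ so that this solution becomes smooth. We solve the equation near $t=h$ and near $t=0$, and then choose the zeroes so that the two solutions agree.

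\subsection{The function $P$}
Fix an integer $n$, large in terms of $m$, and put $\vartheta_k=-2\pi n\sgn k$. Our parameters are two real sequences $(w_k)$ and $(\theta_k)$, indexed by $\Z$, with
$$
w_{-k}=-w_k,\quad|w_k-\vartheta_k|\leq1,\qquad\theta_{-k-1}=\theta_k,\quad|\theta_k|\leq1 .
$$
The symbols $O$ and $o$ refer to $h\to\infty$, and are uniform in $k,w,\theta$. Let
$$
(\gen\gamma)_k=\sum_{j\neq0}\varpi_j(\gamma_{k+j}-\gamma_k),\qquad\varpi_j=\int_0^\pi\frac{2\eta\sin\eta}{\pi^2j^2-\eta^2}\,d\eta>0 .
$$
The operator $4\pi(4\pi-\Lambda\gen)^{-1}$ is convolution with an even probability measure. So
$$
\gamma=(4\pi-\Lambda\gen)^{-1}w
$$
is odd and bounded, and $\gen\gamma=O(1/\Lambda)$. Moreover
\begin{equation}\label{eq:slow}
\gamma_{k+1}-\gamma_k=o(1).
\end{equation}
Otherwise a limit of translates would be a bounded non-constant solution of $\gen\gamma=0$, which the Choquet--Deny theorem forbids. Define
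$$
\xi_k=\pi k+4s\gamma_k,\qquad P(\xi)=\xi\prod_{k\geq1}\Bigl(1-\frac{\xi^2}{\xi_k^2}\Bigr),\qquad b_k=P'(\xi_k).
$$
Let $d=d(\xi)$ be the distance from $\xi$ to $\{\xi_k\}$. For $y>0$ write $P=e^{\lambda}\sin\xi$, with $\lambda$ real on the imaginary axis. Then
\begin{equation}\label{eq:lambda}
\lambda'=\sum_k\frac{4s\gamma_k}{(\xi-\xi_k)(\xi-\pi k)},\qquad\Im\lambda=\sum_k\int_{\pi k}^{\xi_k}\frac{y\,d\eta}{|\xi-\eta|^2}.
\end{equation}
For $y\geq1$ this gives $\lambda'=O(s/y)$, $\lambda''=O(s/y^2)$ and $\lambda=O(s\log(2+|\xi|))$. Consequently, for $y\geq1$ and real $\eta$,
\begin{equation}\label{eq:far}
\frac{P(\xi+\eta)}{P(\xi)}=\frac{\sin(\xi+\eta)}{\sin\xi}\Bigl(1+\eta\lambda'(\xi)+O\bigl(s(1+|\eta|)^3y^{-2}\bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:P}
For all $\zeta\in\C$,
\begin{equation}\label{eq:near}
|P(\xi_k+\zeta)-b_k\sin\zeta|\leq o(s)|b_k|(1+|\zeta|)^2e^{|\Im\zeta|}.
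\end{equation}
Moreover $\beta_k:=\frac1{4sb_k}\int_{-\pi}^\pi P(\xi_k+\eta)\,d\eta=(\gen\gamma)_k+O(s)$.
\end{lemma}

\begin{proof}
With $e_j=4s(\gamma_{k+j}-\gamma_k)$ we have
$$
\frac{P(\xi_k+\zeta)}{b_k\sin\zeta}=\prod_{j\neq0}\Bigl(1+\frac{\zeta e_j}{(\pi j+e_j)(\pi j-\zeta)}\Bigr).
$$
We know that $e_j=O(s)$, and \eqref{eq:slow} also gives $|e_j|\leq o(s)|j|^{1/2}$. Let $\zeta$ be at distance at least $1/2$ from $\pi\Z$. The sum of the moduli of the fractions is then both $O(s\log(2+|\zeta|))$ and $o(s)|\zeta|$. This gives \eqref{eq:near} for such $\zeta$, and for all $\zeta$ by the maximum principle. In the same way, for $|\zeta|\leq4$,
$$
\frac{P(\xi_k+\zeta)}{b_k}=\sin\zeta+\sum_{j\neq0}e_j\Bigl(\frac{\sin\zeta}{\pi j-\zeta}-\frac{\sin\zeta}{\pi j}\Bigr)+O(s^2).
$$
Integration over $[-\pi,\pi]$ gives the second assertion.
\end{proof}

It follows that $|b_j|\leq C(1+|j-k|)^2|b_k|$, and that $P=\hat\nu$ with $\nu$ as required. For a test function $\ffi$, put
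$$
\|\ffi\|=\int(1+|\eta|)^3|\hat\ffi(\eta)|\,d\eta,\qquad\|\ffi\|_*=\|\ffi\|+s^{-2}(|\ffi(1)|+|\ffi(-1)|).
$$
We have $\widehat{\ffi\nu}(\xi)=\frac1{2\pi}\int\hat\ffi(-\eta)P(\xi+\eta)\,d\eta$. So \eqref{eq:near} gives, for bounded $\zeta$,
\begin{equation}\label{eq:mult}
\widehat{\ffi\nu}(\xi_k+\zeta)=b_k\Bigl(\frac{\ffi(-1)e^{i\zeta}-\ffi(1)e^{-i\zeta}}{2i}+o(s)\|\ffi\|\Bigr).
\end{equation}
For $y\geq1$, \eqref{eq:far} gives $\widehat{\ffi\nu}/P=O(s/y)\|\ffi\|_*$ if $\ffi(1)=0$, and $O(s/y^2)\|\ffi\|_*$ if also $\ffi'(1)=0$. Use these two bounds for $y\geq Y$, use \eqref{eq:mult} for $y\leq Y$, and let $Y\to\infty$ slowly. With $\omega=d^{-2}+d^{-3/2}$ we obtain, for all $y>0$,
\begin{equation}\label{eq:mult2}
\Bigl|\frac{\widehat{\ffi\nu}}P\Bigr|\leq o(s)\|\ffi\|_*\times
\begin{cases}d\,\omega&\mbox{if }\ffi(1)=0,\\ \omega&\mbox{if }\ffi(1)=\ffi'(1)=0.\end{cases}
\end{equation}

We will meet real functions $R(X,r)$ whose derivatives are all bounded uniformly in $h$. They matter only on a fixed compact set, and we cut them off smoothly outside it, preserving their symmetries. Write $R=\int\ffi_\eta(r)e^{i\eta X}d\eta$, where $\|\ffi_\eta\|$ decreases rapidly in $\eta$. The kernel $\nu(t-p)R(2sp,t-p)$ then acts by
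\begin{equation}\label{eq:act}
\hat f\mapsto\int\widehat{\ffi_\eta\nu}(\xi)\,\hat f(\xi-2s\eta)\,d\eta .
\end{equation}
Call $R$ \emph{negligible} if $R(\cdot,\pm1)=O(s^2)$ with all derivatives. In that case $\|\ffi_\eta\|_*$ also decreases rapidly. Finally, let $\rho(X)=(X/\sin X)^{1/2}$.

\subsection{A solution near the edge}
We look for $f_e(h-x)=\rho(2sx)f_1(x)$ on $x<0.95h$, with $f_1$ supported in $[0,\infty)$. Put $p=h-x$, $X=2sx$ and $r=t-p$. After multiplication by $\rho(2s(h-t+1))$, the equation $Lf_e=0$ has kernel $\nu(r)K(X,r)$, where
$$
K(X,r)=\rho(X)\,\rho\bigl(X+2s(1-r)\bigr)\,\frac{\sin\bigl(r(\pi-s(1-r)-X)\bigr)}r .
$$
We have $K(X,1)=X$, $K(X,-1)=(X+2s)(1+O(s^2))$ and $\partial_rK(0,1)=-\pi-s$. Therefore
$$
K=\frac{\sin\pi r}r+s(1-r)+X+sR_0(r)+XR_1(X,r),
$$
where $R_0,R_1$ are negligible, $R_0(1)=R_0'(1)=0$ and $R_1(X,1)=0$. Expand $R_1$ in terms of $\ffi_\eta$ as above. For $F(\xi)=\int f_1(x)e^{i\xi x}dx$, the equation becomes
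\begin{equation}\label{eq:edge}
F'=qF+\frac{\widehat{R_0\nu}}{2iP}F-\int\frac{\widehat{\ffi_\eta\nu}}PF'(\cdot+2s\eta)\,d\eta,
\end{equation}
with
$$
q(\xi)=-\frac i2-\frac{P'(\xi)}{2P(\xi)}-\frac i{4sP(\xi)}\int_{-\pi}^\pi P(\xi+\eta)\,d\eta .
$$
By \eqref{eq:far}, Lemma \ref{lem:P} and the maximum principle,
\begin{align}
q&=-(h+1)\lambda'+O(y^{-2})&&(y\geq1),\label{eq:q1}\\
q(\xi_k+\zeta)&=-\frac i2-\frac{\cot\zeta}2-\frac{i\beta_k}\zeta+o(1)&&(|\Re\zeta|\leq2,\ \zeta\mbox{ bounded}).\label{eq:q2}
\end{align}
In particular $|q|\leq C/d$ for $y>0$.

Let $F_0$ be the solution of $F_0'=qF_0$ in $y>0$ such that $\log F_0+(h+1)\lambda=O(1/y)$ for $y\geq1$. The bound on $q$ gives $|F_0(\xi+\eta)|\leq C(1+|\eta|/y)^C|F_0(\xi)|$ for real $\eta$.

We solve \eqref{eq:edge} in $y>1/2h$ in the form $F=F_0(1+e)$. Here $e$ is holomorphic, tends to $0$ as $y\to\infty$, and has finite norm $\|e\|=\sup h|e'|/\omega$. Then $|e|\leq C\|e\|$, and
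$$
|F'(\xi+2s\eta)|\leq C(1+|\eta|)^C(1+\|e\|)\,|F_0(\xi)|/d(\xi).
$$
By \eqref{eq:mult2}, the last two terms of \eqref{eq:edge}, whose sum must equal $F_0e'$, are at most $o(s)\omega|F_0|(1+\|e\|)$. So \eqref{eq:edge} is a fixed point equation for an affine contraction, and its solution satisfies $\|e\|=o(1)$.

The function $F$ has polynomial growth and $F(-\bar\xi)=\overline{F(\xi)}$. It is thus the transform of a real distribution $f_1$ supported in $[0,\infty)$. We obtain $f_e$, vanishing for $t>h$, with $Lf_e=0$ for $t>0.05h+1$.

Put $W_k=h^{-1/2}|F_0(\xi_k+i/h)|$. Since $\beta_k=o(1)$, \eqref{eq:q2} gives
\begin{equation}\label{eq:size}
|F_0(\xi_k+\zeta)|^2|\sin\zeta|=W_k^2e^{\Im\zeta}(1+o(1))\qquad(|\Re\zeta|\leq2,\ 0\leq\Im\zeta\leq1).
\end{equation}
Hence $W_{k+1}/W_k=1+o(1)$ and $W_j\leq C(1+|j-k|)^CW_k$.

We next compute the phase of $F_0$. For fixed $Y\geq1$, \eqref{eq:lambda} and \eqref{eq:slow} give $\Im\lambda(\xi_k+iY)=4s\gamma_k\coth Y+o(s)$. So
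$$
\arg F_0(\xi_k+iY)=-2\pi\gamma_k+O(1/Y)+o(1).
$$
By \eqref{eq:q2}, moving down to $\xi_k+i/h$ adds $\beta_k\Lambda+o(1)$ to the argument. Also $\xi_kh\equiv2\pi\gamma_k+o(1)$ modulo $2\pi$. Let $Y\to\infty$ slowly, and recall that $4\pi\gamma-\Lambda\gen\gamma=w$. We obtain, locally uniformly in $\Im Z>1/2$,
\begin{equation}\label{eq:phase}
e^{-i\xi_kh}F(\xi_k+Z/h)=h^{1/2}W_k\bigl(e^{-iw_k}(-iZ)^{-1/2}+o(1)\bigr).
\end{equation}

Finally, fix $h$ and let $\xi\to\infty$ on the line $y=1$. Let $\lambda^*$ be the function $\lambda$ associated with the sequence $\gamma^*=\vartheta/4\pi$. The corresponding $P$ is a constant multiple of
$$
\frac{\xi}{\Gamma\bigl(1+\frac{\xi-2sn}\pi\bigr)\,\Gamma\bigl(1-\frac{\xi+2sn}\pi\bigr)} ,
$$
so $\Re\lambda^*=\frac{4sn}\pi\log|\xi|+O(1)$. We have $|\gamma_k-\gamma_k^*|\leq1$ for all but finitely many $k$. Hence $|\lambda-\lambda^*|\leq C_0s\log|\xi|+O(1)$, where $C_0$ is absolute. It follows that $F(\xi)=O(|\xi|^{-2n+C_1})$ and $W_k=O(|k|^{-2n+C_1})$, with $C_1$ absolute. We choose $n$ with $2n\geq m+6+C_1$. Then $f_e$ is of class $C^{m+4}$.

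\subsection{A solution near the centre}
We look for $f_c(t)=\rho(2st)f_2(t)$ on $|t|<0.95h$. We have
$$
\rho(2st)\rho(2sp)\frac{\sin s(t^2-p^2)}{r}=s(2p+r)\bigl(1+R(2sp,r)\bigr)
$$
with $R$ negligible. For $\Phi=\hat f_2$, the equation $Lf_c=0$ becomes
\begin{equation}\label{eq:centre}
2P\Phi'+P'\Phi=\int\Bigl(i\,\widehat{r\ffi_\eta\nu}\;\Phi(\cdot-2s\eta)-2\,\widehat{\ffi_\eta\nu}\;\Phi'(\cdot-2s\eta)\Bigr)d\eta,
\end{equation}
in the sense of distributions on $\R$.

On $J_k=(\xi_k,\xi_{k+1})$, let $\Phi_0$ be the multiple of $|P|^{-1/2}$ that equals $\sqrt2|F_0|$ at the midpoint. There $\Phi_0^2=2W_k^2(1+o(1))/\sin d$. Write $\Phi=\Phi_0\psi$, with $\psi$ real and even, and use the norm $\|\psi\|=\sup(|\psi|+d|\psi'|)$. Since $P\Phi$ is continuous, the left side of \eqref{eq:centre} has no mass at the points $\xi_k$, and it equals $2P\Phi_0\psi'$.

The right side averages $\Phi$ and $\Phi'$ against Schwartz kernels at scale $s$. In the average of $\Phi'$, integrate by parts at distance more than $d(\xi)/2$ from $\xi$ (everywhere if $d(\xi)\leq1/h$). By \eqref{eq:mult}, the right side is at most $o(s)|b_k|W_k(d+1/h)^{-3/2}\|\psi\|$ on $J_k$. After division by $2P\Phi_0$, it is at most
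$$
o(s)\,d^{-1/2}(d+1/h)^{-3/2}\|\psi\| .
$$
The integral of this quantity over $J_k$, and its product with $d$, are both $o(1)\|\psi\|$. So there is a unique solution with $\psi=1+\theta_k$ at the midpoint of each $J_k$, again by contraction. It satisfies $\psi=1+\theta_k+o(1)$ on $J_k$ and $d\psi'=o(1)$. We obtain a real even $f_c\in C^{m+4}$ with $Lf_c=0$ for $|t|<0.95h-1$.

\subsection{Gluing the two solutions}
Write $\chi_h(t)=\chi(t/h)$ and $\sigma(T)=\sqrt{\sin\pi T}$. Put
$$
z_k^e=e^{-iw_k},\qquad z_k^c=1+\frac{1+i}2\theta_k+\frac{1-i}2\theta_{k-1}.
$$

\begin{lemma}\label{lem:win}
Let $\chi$ range in a bounded subset of $C_c^\infty(0.05,2)$ for $\bullet=e$, or of $C_c^\infty(-0.95,0.95)$ for $\bullet=c$. Let $\xi$ be real, with $|\xi-\xi_k|\leq2$.
\begin{enumerate}
\item[(i)] We have $|\widehat{\chi_hf_\bullet}(\xi)|\leq CW_k(d+1/h)^{-1/2}$. If $d\geq1/2$, then
$$
\widehat{\chi_hf_e}=\chi(1)e^{-i\xi h}F_0+o(W_k),\qquad\widehat{\chi_hf_c}=\chi(0)\Phi+o(W_k).
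$$
\item[(ii)] If $\supp\chi\subset[0.1,0.9]$, then $|\widehat{\chi_hf_\bullet}(\xi)|\leq Ch^{1/2}W_k(1+hd)^{-3/2}$. For bounded real $Z$,
$$
\widehat{\chi_hf_\bullet}(\xi_k+Z/h)=h^{1/2}W_k\bigl(z_k^\bullet\,\widehat{\chi/\sigma}(Z)+o(1)\bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
These transforms are averages, against Schwartz kernels at scale $1/h$, of $F$ on the line $y=1/h$ (times $e^{-i\xi h}$) or of $\Phi$ on $\R$. So (i) follows from \eqref{eq:size} and the form of $\Phi$.

In (ii) we may divide the window by $x/h$ or by $t/h$. The transforms then become averages of $F'/h$ or $\Phi'/h$, which gives the bound. The asymptotic formula follows by dominated convergence from \eqref{eq:phase} and from $\Phi(\xi_k+Z/h)\sim h^{1/2}W_k\sqrt{2/|Z|}\,\psi$. Here we use
$$
\int_0^\infty\frac{e^{iZX}}{\sqrt{\pi X}}\,dX=(-iZ)^{-1/2},\qquad
\frac1{2\pi}\int_0^\infty\sqrt{\frac2Z}\,e^{\pm iZT}dZ=\frac{1\pm i}{2\sqrt{\pi T}},
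$$
together with $\rho(\pi T)/\sqrt{\pi T}=1/\sigma(T)$.
\end{proof}

Fix a smooth non-decreasing $\varkappa$, equal to $0$ on $(-\infty,0.4]$ and to $1$ on $[0.6,\infty)$. From now on
$$
\chi=\varkappa'\sigma,\qquad I=[h/4,3h/4],\qquad\Delta=f_e-f_c .
$$
Let $f$ be the even function that equals $\varkappa_hf_e+(1-\varkappa_h)f_c$ for $t\geq0$. It is real, of class $C^{m+4}$, supported in $[-h,h]$, and non-zero by Lemma \ref{lem:win}(ii). Moreover
\begin{equation}\label{eq:resid}
Lf(t)=E(t)+E(-t),\qquad E=[L,\varkappa_h]\Delta .
\end{equation}
We must choose $w,\theta$ so that $\Delta=0$ on $I$. The next lemma shows that one complex number per frequency controls $\Delta$.

\begin{lemma}\label{lem:rigid}
For large $h$, $\ \|\Delta\|_{L^2(I)}^2\leq\frac Ch\sum_k|\widehat{\chi_h\Delta}(\xi_k)|^2$.
\end{lemma}

\begin{proof}
Let $\upsilon=(\sin2st)^{1/2}\Delta\mathbf 1_I$. The kernel of $L$, divided by $(\sin2st\,\sin2sp)^{1/2}$, is $\nu(r)(1+R)$ with $R$ negligible. Let $\mathcal R$ be the operator \eqref{eq:act} attached to $R$. Since $L\Delta=0$ near $I$, we have $\nu*\upsilon+\mathcal R\upsilon=E_++E_-$. Here $E_+$ and $E_-$ are supported within distance $1$ of the right and left ends of $I$.

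Divide the Fourier transform of this identity by $P$, and invert along the line $y=1/h$. By \eqref{eq:mult} and Plancherel's theorem, $\mathcal R\upsilon$ contributes a function $\upsilon_1$ with $\|\upsilon_1\|_{L^2(I)}=o(\|\upsilon\|_2)$. By the Paley--Wiener theorem, the contribution of $E_-$ vanishes in the interior of $I$. So does that of $E_+$ if we invert along $y=-1/h$ instead. The residue theorem then gives, in the interior of $I$,
$$
\upsilon=\sum c_ke^{i\xi_kt}+\upsilon_1 ,
$$
where $(c_k)$ has polynomial growth. Ingham's inequality \cite{Yo}, applied to mollifications of the sum, shows that $(c_k)\in\ell^2$.

Integrate against $\chi_h(t)(\sin2st)^{-1/2}e^{-i\xi_kt}$. The matrix acting on $(c_j)$ has diagonal entries at least $h/C$, and the others are $O(h^{-1}|j-k|^{-2})$. The $\xi_k$ are separated, so Bessel's inequality gives
$$
h\|(c_k)\|_{\ell^2}\leq C\bigl\|\bigl(\widehat{\chi_h\Delta}(\xi_k)\bigr)\bigr\|_{\ell^2}+Ch^{1/2}\|\upsilon_1\|_{L^2(I)} .
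$$
We conclude with $\|\upsilon\|_2\leq Ch^{1/2}\|(c_k)\|_{\ell^2}+\|\upsilon_1\|_{L^2(I)}$.
\end{proof}

\subsection{The choice of the parameters}
We impose two real conditions for each $k$. The first one involves
\begin{equation}\label{eq:Theta}
\Theta_k=\frac{\Im\widehat{\chi_h\Delta}(\xi_k)}{h^{1/2}W_k}=-\sin(w_k-\vartheta_k)-\frac{\theta_k-\theta_{k-1}}2+o(1),
\end{equation}
where the estimate comes from Lemma \ref{lem:win}(ii).

For the second one, fix a smooth real $H$ with $H(\xi)+H(-\xi)=1$ and $H=1$ on $[1/2,\infty)$. Let $H_k$ be its translate to the midpoint of $J_k$, and put
$$
Q_k=\Im\scal{Lf,H_k(D)f}=\frac1{2i}\scal{[H_k(D),L]f,f}.
$$
We claim that
\begin{equation}\label{eq:flux}
Q_k=-\frac s\pi b_kW_k^2\bigl((1+\theta_k)^2-1+o(1)\bigr).
\end{equation}

To see this, multiply the kernel of $L$ by a smooth cutoff in $(t+p)/h$ equal to $1$ on $[-4,4]$. This keeps $L$ symmetric and does not change $Lf$. Now $L$ has the form \eqref{eq:act}, with $R(X,\pm1)=\sin X+O(s)$ on the support of $f$. The commutator inserts in \eqref{eq:act} the factor
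$$
H_k(\xi)-H_k(\xi-2s\eta)=2s\eta H_k'(\xi)+O(s^2\eta^2),
$$
which vanishes at distance more than $1+2s|\eta|$ from the midpoint of $J_k$. By Lemma \ref{lem:win}(i), $\int_{J_j}|\hat f|^2=O(\Lambda W_j^2)$. Hence \eqref{eq:mult} gives
$$
Q_k=-\frac s{2\pi}\int H_k'\,P\;\widehat{\cos(2st)f}\;\hat f\,d\xi+O(s^2\Lambda b_kW_k^2).
$$
Put $B=2\Re(e^{-i\xi h}F_0)$. On the support of $H_k'$, Lemma \ref{lem:win}(i) gives $\hat f=\Phi+B+o(W_k)$ and $\widehat{\cos(2st)f}=\Phi-B+o(W_k)$. An integration by parts lets us replace $B^2$ by $2|F_0|^2$. Finally, $P\Phi_0^2$ and $2P|F_0|^2$ both equal $2b_kW_k^2(1+o(1))$ there. This proves \eqref{eq:flux}.

Let $\eps=\eps(h)\to0$ so slowly that the errors in \eqref{eq:Theta} and \eqref{eq:flux} are $o(\eps)$. Consider the set of parameters with $|w_k-\vartheta_k|\leq2\eps$ and $|\theta_k|\leq\eps$. It is convex, and compact in the product topology. By \eqref{eq:Theta} and \eqref{eq:flux}, it is mapped into itself by
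$$
w_k\mapsto w_k+\Theta_k\quad(k\geq1),\qquad\theta_k\mapsto\theta_k+\frac{\pi Q_k}{2sb_kW_k^2}\quad(k\geq0),
$$
the other coordinates being defined by symmetry.

This map is continuous. Indeed, for fixed $h$, each coordinate is built from sums and integrals with majorants independent of $(w,\theta)$, and from uniformly convergent iterations. The Schauder--Tychonoff theorem provides a fixed point. Since $f$ and $\Delta$ are real and $Lf$ is imaginary, we have $\Theta_{-k}=-\Theta_k$ and $Q_{-k-1}=-Q_k$. At the fixed point, therefore,
$$
\Theta_k=Q_k=0\quad\mbox{for all }k\in\Z,\qquad z_k^e=1+o(1),\quad z_k^c=1+o(1).
$$

\subsection{End of the proof}
Let $B_k=H_{k-1}-H_k$, a bump function equal to $1$ near $\xi_k$. Put $\Psi_k=[L,\varkappa_h]B_k(D)f$, which is supported in $I$. By \eqref{eq:resid} and the symmetries,
\begin{equation}\label{eq:orth}
0=Q_{k-1}-Q_k=2\Im\scal{E,B_k(D)f}=-2\Im\scal{\Delta,\Psi_k}.
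\end{equation}

The kernel of $[L,\varkappa_h]$ is
$$
h^{-1}\nu(r)\bigl(-r(\varkappa'\sigma^2)(p/h)+R(2sp,r)\bigr),\qquad R(\cdot,\pm1)=O(s).
$$
Its first term is the kernel of $-ih^{-1}P'(D)\circ(\varkappa'\sigma^2)_h$. Let us measure errors in the norm
$$
\|\Psi\|_k=\bigl\|(1+|\xi-\xi_k|)\hat\Psi\bigr\|_2 .
$$
By \eqref{eq:mult} and Lemma \ref{lem:win}(i), the term $R$ contributes $O(h^{-2}\Lambda^{1/2}b_kW_k)$ to $\Psi_k$. Commuting $B_k(D)$ with $(\varkappa'\sigma^2)_h$ produces an error of the same size. For the remaining term, apply Lemma \ref{lem:win}(ii) with $z_k^\bullet=1+o(1)$, and use $P'(\xi_k+Z/h)=b_k(1+o(1))$. Dominated convergence in $Z$ gives
$$
\Psi_k=-ib_kW_kh^{-3/2}\bigl(\chi_h(t)e^{i\xi_kt}+\Psi_k^1\bigr),\qquad\|\Psi_k^1\|_k=o(h^{1/2}).
$$

The sum $\sum_k(1+|\xi-\xi_k|)^{-2}$ is bounded. So \eqref{eq:orth} and the Cauchy--Schwarz inequality yield
$$
\sum_k|\Re\widehat{\chi_h\Delta}(\xi_k)|^2\leq\sum_k\bigl|\scal{\Delta\mathbf 1_I,\Psi_k^1}\bigr|^2=o(h)\|\Delta\|_{L^2(I)}^2 .
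$$
The imaginary parts vanish because $\Theta_k=0$. For large $h$, Lemma \ref{lem:rigid} now forces $\Delta=0$ on $I$. By \eqref{eq:resid}, $Lf=0$, and Theorem \ref{th:counter} is proved.\qed

\section{Reconstruction without a support condition}\label{sec:L2}

The passage from currents to a Wronskian in the next proof is due to Pineau, Ramos and Taylor \cite[Section 2]{PRT}. We replace their unique continuation argument, which uses an interval of times, by the theorem of F.~and M.~Riesz.

\begin{theorem}\label{th:L2}
Let $\tau\subset(0,\pi)$ have a closure of positive measure. If $u,v\in L^2(\R)$ satisfy $|\ff_\alpha v|=|\ff_\alpha u|$ for all $\alpha\in\tau$, then $v=cu$ with $|c|=1$.
\end{theorem}

\begin{proof}
Let $U(t)=e^{it\partial_x^2}\ff_{\pi/2}u$, and define $V$ likewise. The set $E$ of times at which $|U(t)|=|V(t)|$ is closed and contains $-\cot\tau/4\pi$, so it has positive measure. Let $\chi\in C_c^\infty(\R)$ be real. On each unit time interval, the local smoothing and Strichartz estimates bound $\chi U$ in $L^2_tH^{1/2}_x$, and $U$ in $L^4_tL^\infty_x$, by $C\|u\|_2$.

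If $A'=\chi$, then $\int A|U|^2dx$ is absolutely continuous in $t$, with derivative $2\Im\int\chi\bar UU_x$. An absolutely continuous function that vanishes on $E$ has zero derivative almost everywhere on $E$. Let $\chi$ run through a countable dense set. For almost every $t\in E$, we find that $U,V\in H^{1/2}_{loc}\cap L^\infty$, $|U|=|V|$ and $\bar UU_x=\bar VV_x$.

As in \cite{PRT}, test the last identity against $\chi UV/(|U|^2+\eps)$ and let $\eps\to0$. The maps $z\mapsto z|z|^2/(|z|^2+\eps)$ are uniformly Lipschitz, which justifies the limit. We obtain
$$
W_\chi(t):=\int\chi(VU_x-UV_x)\,dx=0\quad\mbox{for almost every }t\in E .
$$

The map $(u,v)\mapsto W_\chi(t)/(t-i)^2$ is bilinear and bounded from $L^2\times L^2$ to $L^1(\R)$. For $u,v\in C_c^\infty$ it takes values in the Hardy space $H^1$ of the lower half-plane. By density it always does. A function of $H^1$ that vanishes on a set of positive measure is zero.

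Evaluating at $t=-i$ shows that the entire functions $U(-i)$ and $V(-i)$ have zero Wronskian. So they are linearly dependent, and so are $u$ and $v$.
\end{proof}

\section{Conclusion}

Three fractional Fourier intensities are necessary and sufficient to determine all compactly supported functions on the line. Two are necessary and sufficient on a given interval. Four is the least number for which the angles may be chosen freely in $(0,\pi)$. This contrasts with $L^2(\R)$, where no finite set of angles is enough \cite{FH}.

We have not obtained a complete list of the sets of uniqueness for functions, as we did for measures. For two angles and supports in $[-a,a]$, we only locate the critical value of $a^2|\cot\alpha-\cot\beta|$ between two absolute constants. For arbitrary compact supports, we leave undecided the triples whose cotangents have commensurable differences without being in arithmetic progression. Our proofs also give no stability estimate.

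\end{document}
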